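\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{claim}{Claim}[prop]
\newtheorem{fact}{Fact}[section]
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\title{Twists and Greatest Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangle class is a strong amalgamation class of complete edge-coloured
graphs, with finitely many colours, defined by forbidding triangles. We show
that every primitive triangle class can be twisted by a permutation of its
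language so that each completable partial structure has a pointwise greatest
completion. The only obstacles to completion are finitely many cycles. It
follows that every such class has coherent EPPA and becomes a Ramsey class when
freely ordered, and that its limit has a metric-like stationary independence
relation and a simple automorphism group. This proves a conjecture of Evans,
Hubi\v{c}ka, Kone\v{c}n\'y, Li and Ziegler for all classes defined by triangles.
We also disprove Kone\v{c}n\'y's conjecture that these classes are classes of
semigroup-valued metric spaces.

\medskip\noindent
\emph{Keywords:} homogeneous structures, forbidden triangles, twists,
completions, Ramsey classes, EPPA.
\emph{MSC:} 03C15, 05D10, 20B27.
\end{abstract}

\section{Introduction}

A triangle class is a class of finite complete graphs, with edges coloured from
a finite set, which is defined by a list of forbidden triangles and has strong
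amalgamation. It is primitive if the automorphism group of its Fra\"iss\'e limit
is primitive. The basic example is the class of metric spaces with distances in
$\{1,\dots,\delta\}$, where $\delta\ge2$. Much of the theory of that example
rests on one fact: if a partially specified metric can be completed at all, then
the truncated path metric is its greatest completion.

In \cite{Cou}, Coulson studies \emph{twists}: permutations of the language which
carry one metrically homogeneous graph to another. Her work shows that metric
behaviour can be concealed by the order in which the relations are listed, and
that one can detect it by examining triangle types. We extend her terminology to
arbitrary primitive triangle classes, where no metric is given, and look for a
twist after which greatest completions exist.

A general theory of these classes has been missing since Cherlin tabulated the
small examples in the appendix to \cite{Che}. Completion procedures, with their
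consequences for Ramsey theory and for the extension property for partial
automorphisms (EPPA), have been found family by family. They are known for metric
spaces with restricted distance sets \cite{HN,HKNS} and for the metrically
homogeneous graphs in Cherlin's catalogue \cite{ABH,HKK}. Li \cite{Li} amalgamated
Cherlin's small examples by ranking the colours, and deduced simplicity of the
automorphism groups. The most general results we know are those of Kone\v{c}n\'y
\cite{Kon}. They apply when the colours form a partially ordered commutative
semigroup and amalgams are given by shortest paths, and he conjectured that every
primitive strong amalgamation class of complete edge-coloured graphs with finitely
many colours is of this kind. Evans, Hubi\v{c}ka, Kone\v{c}n\'y, Li and Ziegler
\cite{EHKLZ} conjectured that the limit of every such class, with at least two
colours, has a metric-like stationary independence relation. They proved that the
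automorphism group is simple when there is such a relation which is also bounded
and $1$-supported.

In Section \ref{sec:dom} we show that the colours of a primitive triangle class
can be eliminated one at a time. In Section \ref{sec:twists} we use this to find
the twist, and in Section \ref{sec:cons} we draw the consequences. Section
\ref{sec:semi} treats Kone\v{c}n\'y's conjecture. In the following statements,
$\A$ is a primitive triangle class with colours $1,\dots,n$, where $n\geq2$, and
$\Gamma$ is its limit. The terminology is explained in Sections \ref{sec:basics}
and \ref{sec:cons}.

\noindent\hrulefill

\begin{thm*}[\ref{thm:cycles}]
A finite edge-coloured graph has a completion in $\A$ if and only if each of its
cycles has one. Only finitely many cycles have no completion.
\end{thm*}

\begin{thm*}[\ref{thm:twist}]
There is a permutation $\sigma$ of the language such that every finite
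edge-coloured graph with a completion in $\A^\sigma$ has a greatest completion in
$\A^\sigma$.
\end{thm*}

\begin{thm*}[\ref{thm:cons}]
The class $\A$ has coherent EPPA, and the class of all linearly ordered members
of $\A$ is a Ramsey class. The structure $\Gamma$ has a metric-like stationary
independence relation, and $\Aut(\Gamma)$ is simple.
\end{thm*}

\begin{thm*}[\ref{thm:semi}]
There is a primitive triangle class which does not have shortest path
amalgamation for any partial order and binary operation on its colours.
\end{thm*}

\noindent\hrulefill
\medskip

Thus Kone\v{c}n\'y's conjecture is false, already for triangle classes, while the
conclusions it was meant to supply hold for all primitive triangle classes. We do
not settle the conjecture of \cite{EHKLZ} for classes whose minimal forbidden
structures have more than three vertices.

Several of our tools come from elsewhere. The elimination of colours is a
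dismantling in the sense of \cite{BW,LLT}, where its connection with recolouring
is studied. The passage from dismantling to a Helly property has an analogue for
graphs in \cite{BP}. Lemma \ref{lem:ramsey} combines a construction of Cameron and
Vershik \cite{CV} with the topological method of Alon, Frankl and Lov\'asz
\cite{AFL}. The proof of simplicity follows the strategy of \cite{TZ,EHKLZ}.

\section{Background information}\label{sec:basics}

This section fixes notation and records some elementary properties of triangle
classes. The published theorems that we quote are stated in the Appendix.

Let $L$ be a set of $n$ \emph{colours}, with $2\le n<\infty$. An \emph{$L$-graph}
is a simple graph in which each edge $xy$ has a colour $d(x,y)=d(y,x)\in L$.
Homomorphisms of $L$-graphs preserve colours. The \emph{type} of a triangle is the
unordered triple of the colours of its sides.

\begin{defn}
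Let $\T$ be a set of triangle types, and let $\A$ be the class of finite complete
$L$-graphs all of whose triangles have type in $\T$.
\begin{itemize}
\item $\A$ is a \emph{triangle class} if it has strong amalgamation, that is,
amalgamation without identification of vertices. It is \emph{primitive} if its
Fra\"iss\'e limit $\Gamma$ has no non-trivial $\Aut(\Gamma)$-invariant equivalence
relation.
\item A \emph{completion} of a finite $L$-graph $G$ is a member of $\A$ on the same
vertices which extends the colouring of $G$. If there is one, $G$ is
\emph{completable}.
\item For a permutation $\sigma$ of $L$, the \emph{twist} $\A^\sigma$ is obtained
by renaming each colour $c$ as $\sigma(c)$.
\item When $L$ is linearly ordered, a completion $d$ of $G$ is \emph{greatest} if
$d(x,y)\ge d'(x,y)$ for every completion $d'$ and every pair $x\neq y$.
\end{itemize}
\end{defn}

Until the end of Section \ref{sec:cons}, $\A$ is a primitive triangle class with
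limit $\Gamma$. Subsets of $\Gamma$ carry the induced complete structure.

\begin{defn}
A \emph{profile} on an $L$-graph $G$ is a map $s$ from its vertices to $L$ such that
$(s(x),s(x'),d(x,x'))\in\T$ for every edge $xx'$. For a profile $s$ on a finite set
$A\subseteq\Gamma$, put
\[
\Gamma(s)=\{y\in\Gamma\setminus A : d(y,z)=s(z)\text{ for all }z\in A\}.
\]
For $x\notin A$, let $S(s,x)$ be the set of values at $x$ which extend $s$ to a
profile on $A\cup\{x\}$. We write $\Gamma_a(y)$ for the set of vertices joined to
$y$ by the colour $a$.
\end{defn}

For colours $p,q$ let $p\circ q=\{c:(p,q,c)\in\T\}$, and extend $\circ$ to sets of
colours by taking unions. Strong amalgamation gives $p\circ q\ne\emptyset$.

\begin{obs}\label{obs:ext}
The set $\Gamma(s)$ is infinite, by strong amalgamation. Hence $s$ extends to a
profile on any finite superset of $A$, and
$S(s,x)=\{d(x,y):y\in\Gamma(s)\setminus\{x\}\}$. Moreover, $\Gamma(s)$ is homogeneous,
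and its age consists of the members of $\A$ with all colours in
$\bigcap_{z\in A}s(z)\circ s(z)$. So its isomorphism type depends only on the set
of values of $s$.
\end{obs}

Take a member of $\A$ in which some vertex $x$ meets edges of all colours, and
strongly amalgamate it with itself over the remaining vertices. The two copies of
$x$ are joined by a colour $e$ such that
\[
(p,p,e)\in\T\quad\text{for all }p\in L.
\]
We fix such a colour $e$. If $A\subseteq\Gamma$ is finite and $x\in A$, then there is
$x'\notin A$ with $d(x',x)=e$ and $d(x',z)=d(x,z)$ for all $z\in A\setminus\{x\}$. We
call $x'$ a \emph{twin} of $x$ over $A$. Colours $a,b$ are \emph{adjacent}, written
$a\sim b$, if $(a,b,e)\in\T$. This relation is reflexive and symmetric.

\begin{obs}\label{obs:conn}
If the $e$-edges form a connected graph on $\Gamma(s)$, then $S(s,x)$ is connected
under $\sim$. Indeed, an $e$-path in $\Gamma(s)$ which passes through $x$ can be
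rerouted through a twin of $x$, and the colours from $x$ to consecutive vertices of
an $e$-path are adjacent. In particular, taking $A=\emptyset$ and using
primitivity, $L$ is connected under $\sim$.
\end{obs}

\begin{obs}\label{obs:hom}
A finite $L$-graph $G$ with a homomorphism $h$ to $\Gamma$ is completable: give
$xy$ the colour $d(h(x),h(y))$ if $h(x)\neq h(y)$, and the colour $e$ otherwise.
\end{obs}

Both $(p\circ q)\circ r$ and $p\circ(q\circ r)$ are the set of colours $c$ for which
the $4$-cycle $pqrc$ is completable. So $\circ$ is associative as well as
commutative. For a non-empty word $w=p_1\cdots p_k$ we write
$[w]=p_1\circ\cdots\circ p_k$, with $[p]=\{p\}$. If $k\ge2$, then $c\in[w]$ exactly
when the cycle $wc$ is completable, as one sees by triangulating the cycle from one
vertex and amalgamating the triangles. Together with Observation \ref{obs:hom}, this
gives
\begin{equation}\label{eq:closed}
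[w]\cap[w']\ne\emptyset
\iff ww'\text{ labels a closed walk in }\Gamma .
\end{equation}

\begin{lemma}\label{lem:N}
There is $N\geq2$ such that $[w]=L$ for every word $w$ of length at least $N$.
\end{lemma}

\begin{proof}
By primitivity, the edges of any one colour $p$ form a connected, non-bipartite
graph on $\Gamma$. There are finitely many orbits on pairs, so for some $k$ any two
vertices are joined by a $p$-walk of length exactly $k$. We may use the same $k$ for
all $p$. Then $[p^k]=L$ by \eqref{eq:closed}. Also $L\circ q=L$ for all $q$, since
each $c\circ q$ is non-empty. A word of length at least $N=kn$ contains some letter
$k$ times, and commutativity finishes the proof.
\end{proof}

\section{Dominated colours}\label{sec:dom}

The goal of this section is the following.

\begin{prop}\label{prop:dom}
There is an enumeration $c_1,\dots,c_n$ of $L$ with the following property, where
$L_i=\{c_i,\dots,c_n\}$. For each $i<n$ there is $c_i'\in L_{i+1}$ such that
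\[
(c_i,p,q)\in\T\ \Longrightarrow\ (c_i',p,q)\in\T
\qquad\text{for all }p\in L,\ q\in L_i .
\]
\end{prop}

\subsection{Local analysis}

For $X\subseteq\Gamma$, let $\Delta(X)$ be the simplicial complex whose simplices
are the non-empty finite subsets of $X$ in which all edges have colour $e$.

\begin{lemma}\label{lem:contr}
If $s$ is a profile on a non-empty finite subset of $\Gamma$, then
$\Delta(\Gamma(s))$ is contractible.
\end{lemma}

\begin{proof}
For $\Pi\subseteq L$, write $\Delta_\Pi$ for $\Delta(\Gamma(s))$, where $s$ is any
profile with set of values $\Pi$. This is well defined up to isomorphism by
Observation \ref{obs:ext}. We first show that
\begin{equation}\label{eq:slide}
\Delta_{\Pi\cup\{a\}}\simeq\Delta_{\Pi\cup\{b\}}
\qquad\text{for all }\Pi\subseteq L\text{ and }a,b\in L .
\end{equation}
Since $L$ is connected, we may assume that $a\sim b$ and $a\ne b$. Let $s$ be a
profile on $A$ with set of values $\Pi$. Take $x,x'\in\Gamma(s)$ with $d(x,x')=e$, and
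$z\notin A\cup\{x,x'\}$ with $d(z,x)=a$ and $d(z,x')=b$. Put
$X_a=\Gamma(s)\cap\Gamma_a(z)$ and $X_b=\Gamma(s)\cap\Gamma_b(z)$. The two sides of
\eqref{eq:slide} are $\Delta(X_a)$ and $\Delta(X_b)$. By symmetry it suffices to show
that the inclusion $\Delta(X_a)\to\Delta(X_a\cup X_b)$ is a homotopy equivalence.

Let $F\subseteq X_a\cup X_b$ be finite and let $v\in F\cap X_b$. Let $M$ consist of $v$
and its $e$-neighbours in $F$. Define $t$ to be $s$ on $A$, to be $a$ at $z$, and to be
$e$ on $M$. On $A\cup\{z\}$ it is realized by $x$, and on $A\cup M$ it is realized by a
twin of $v$. For $u\in M$, the pair $\{z,u\}$ gives the type $(a,e,a)$ or $(a,e,b)$,
and both lie in $\T$. So $t$ is a profile. Choose $v'\in\Gamma(t)\setminus F$, and note
that $v'\in X_a$. Every simplex of $\Delta(F)$ containing $v$ remains a simplex when
$v'$ is added. We can therefore move $v$ to $v'$ by a straight-line homotopy which
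is stationary on $\Delta(F\setminus\{v\})$.

Repeating this with $(F\setminus\{v\})\cup\{v'\}$ in place of $F$, we deform $\Delta(F)$
into $\Delta(X_a)$ relative to $\Delta(F\cap X_a)$. Every compact set lies in some
$\Delta(F)$, so the inclusion is a weak homotopy equivalence. Whitehead's theorem
gives \eqref{eq:slide}.

If $a,b\in\Pi$ are distinct, then \eqref{eq:slide} applied to $\Pi\setminus\{a\}$ gives
$\Delta_\Pi\simeq\Delta_{\Pi\setminus\{a\}}$. It also gives
$\Delta_{\{a\}}\simeq\Delta_{\{e\}}$. Finally, $\Delta_{\{e\}}=\Delta(\Gamma_e(z))$ is
contractible. For if $F\subseteq\Gamma_e(z)$ is finite, then a twin of $z$ over
$F\cup\{z\}$ lies in $\Gamma_e(z)$ and is the apex of a cone over $\Delta(F)$.
\end{proof}

Call two profiles \emph{neighbours} if they differ at exactly one vertex and their
values there are adjacent.

\begin{lemma}\label{lem:moves}
Let $A\subseteq\Gamma$ be finite and let $x\notin A$.
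\begin{enumerate}
\item[(a)] For each profile $s$ on $A$, the set $S(s,x)$ is non-empty and connected.
\item[(b)] If $s,s'$ are neighbouring profiles on $A$, then
$S(s,x)\cap S(s',x)\ne\emptyset$.
\item[(c)] Any two profiles on $A$ are joined by a sequence of neighbouring
profiles.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:contr} and Observations \ref{obs:ext} and
\ref{obs:conn}. For (b), suppose that $s$ and $s'$ differ at $z$, and let $z'$ be a twin
of $z$ over $A\cup\{x\}$. Giving $z'$ the value $s'(z)$ extends $s$ to a profile on
$A\cup\{z'\}$. Any further extension to $x$ has its value in
$S(s,x)\cap S(s',x)$. Part (c) follows by induction on $|A|$: when a vertex is added,
each step lifts by (b), and the extensions of a fixed profile are connected by (a).
\end{proof}

\begin{lemma}\label{lem:ramsey}
Let $X=\Gamma_a(y)$ be partitioned into finitely many parts, and let $B\subseteq X$ be
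finite. Then some part contains a copy of $B$.
\end{lemma}

\begin{proof}
Put $C=a\circ a$. We first embed $B$ in a structure $P\in\A$ whose vertices form a
finite vector space over $\F_2$, with $d(u,v)=f(u+v)$ for some
$f\colon P\setminus\{0\}\to C$. Start with $P=\{0\}$ and add the vertices of $B$ one at a
time. Given $P$ containing a copy of a proper subset $B_0$, and given
$b\in B\setminus B_0$, embed $P$ in $X$. Strong amalgamation in the age of $X$ gives a
profile $t\colon P\to C$ which agrees with $d(b,\cdot)$ on the copy of $B_0$. On
$P\times\F_2$ put $f(u,0)=f(u)$ and $f(u,1)=t(u)$. A triangle with vertices $(u,i)$,
$(v,i)$, $(w,i+1)$ has type $(f(u+v),t(u+w),t(v+w))$, which is in $\T$ because $t$ is a
profile. The vertex $(0,1)$ plays the role of $b$. So it suffices to find a copy of
$P$ in one part, and we may assume $P\neq\{0\}$.

For $Q\subseteq P$, let $E_Q$ be the set of tuples $(\tau_u)_{u\in Q}$ of pairwise
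disjoint simplices of $\Delta(X)$ such that all edges between $\tau_u$ and $\tau_v$
have colour $f(u+v)$. Order $E_Q$ by coordinatewise inclusion. Let $u\notin Q$ and
$\tau\in E_Q$, and consider the projection $E_{Q\cup\{u\}}\to E_Q$. The preimage of
$\{\tau':\tau'\geq\tau\}$ deformation retracts, by $(\tau',\rho)\mapsto(\tau,\rho)$, onto
the fibre over $\tau$. This fibre is the poset of simplices of $\Delta(\Gamma(s))$,
where $s(y)=a$ and $s$ has the constant value $f(u+v)$ on $\tau_v$. Here $s$ is a
profile, by the choice of $e$ and because $P\in\A$ has its colours in $C$. By Lemma
\ref{lem:contr} and Fact \ref{fact:quillen}, the projection is a homotopy
equivalence. As $E_\emptyset$ is a point, the order complex of $E_P$ is
contractible.

The group $P$ acts freely on this complex by translating the indices. Suppose that
there are $m$ parts, and let $\chi(\rho)\in\mathbb R^m$ count the vertices of a simplex
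$\rho$ in each part. The map $\tau\mapsto(\chi(\tau_u))_{u\in P}$ extends affinely to an
equivariant map from the order complex to $(\mathbb R^m)^P$. By Fact \ref{fact:BU},
some point is mapped to the diagonal. Let $\tau$ be the largest member of the chain
supporting that point. Then some part meets $\tau_u$ for every $u\in P$, and so
contains a copy of $P$.
\end{proof}

\subsection{Elimination of a colour}

\begin{proof}[Proof of Proposition \ref{prop:dom}]
Suppose that $c_1,\dots,c_{i-1}$ have been chosen, and that the set $K$ of remaining
colours has at least two elements. For $j<i$, in a profile with values in $L_j$ we
may replace the occurrences of $c_j$ by $c_j'$, one at a time. Composing these
replacements gives a map $r\colon L\to K$ which fixes $K$ and carries profiles to
profiles.

Assume that there is no suitable $c_i$. Then for all distinct $a,b\in K$ we can fix
$p_{ab}\in L$ and $q_{ab}\in K$ with
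\[
(a,p_{ab},q_{ab})\in\T,\qquad (b,p_{ab},q_{ab})\notin\T .
\]
Fix $y\in\Gamma$, let $\Omega=\bigcup_{a\in K}\Gamma_a(y)$, and put $s(x)=d(x,y)$ for
$x\in\Omega$. Consider maps $\beta$ from a subset of $\Omega$ to $K$ with
$\beta(x)\ne s(x)$ for all $x$. Each such map defines a digraph $D_\beta$ on its
domain: if $s(x)=a$ and $\beta(x)=b$, then
\[
x\to x'\iff d(x,x')=p_{ab}\text{ and }s(x')=q_{ab}.
\]

\begin{claim}\label{cl:acyc}
There is such a map $\beta$ on $\Omega$ for which $D_\beta$ has no directed cycle.
\end{claim}

By compactness it is enough to treat a finite set $A\subseteq\Omega$. For each $x\in A$,
some profile on $A$ has a value in $K\setminus\{s(x)\}$ at $x$. Join all of these
profiles to $s|_A$ by Lemma \ref{lem:moves}(c), and apply $r$. We obtain a sequence of
$K$-valued profiles which starts at $s|_A$, changes at most one value at each step,
and at some time changes the value of every vertex. Let $\beta(x)$ be the first new
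value of $x$. If $x\to x'$, then $x$ cannot have the value $\beta(x)$ while $x'$ has the
value $s(x')$. So $x'$ first changes before $x$ does, and the claim follows.

\begin{claim}\label{cl:const}
In Claim \ref{cl:acyc}, $\beta$ can be taken to be constant on each $\Gamma_a(y)$.
\end{claim}

The maps satisfying Claim \ref{cl:acyc} form a closed subset of $K^\Omega$ which is
invariant under the stabilizer of $y$. Let $\beta$ be one of them and let $a\in K$. By
Lemma \ref{lem:ramsey} and homogeneity, for each finite $B\subseteq\Gamma_a(y)$ there
is an automorphism $h$ fixing $y$ such that $\beta\circ h$ is constant on $B$. A limit
point of these maps is constant on $\Gamma_a(y)$. It is also constant on every
$\Gamma_{a'}(y)$ on which $\beta$ was constant. Treating each $a\in K$ in turn proves
the claim.

\medskip
For this $\beta$, the digraph $D_\beta$ is invariant under the stabilizer of $y$. Every
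vertex has an out-neighbour, by Observation \ref{obs:ext}. So there is a directed
path from some $x$ to some $x'\neq x$ with $s(x)=s(x')$. Since the colouring is
symmetric, some automorphism fixes $y$ and exchanges $x$ and $x'$. It carries this path
to a directed path from $x'$ to $x$, and $D_\beta$ has a directed cycle. This
contradiction completes the proof.
\end{proof}

\section{Twists}\label{sec:twists}

\subsection{Obstacles to completion}

Here we prove the following.

\begin{thm}\label{thm:cycles}
A finite $L$-graph has a completion in $\A$ if and only if each of its cycles has
one. Only finitely many cycles have no completion.
\end{thm}

Proposition \ref{prop:dom} enters through the next lemma, in which $G$ need not be
complete.

\begin{lemma}\label{lem:cone}
Let $G$ be completable and let $s$ be a profile on $G$. Add a vertex $y$ with
$d(y,x)=s(x)$ for all $x\in G$. Then the resulting $L$-graph is completable.
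\end{lemma}

\begin{proof}
Call a profile \emph{good} if it satisfies the conclusion. Any profile on a
completion of $G$ is good, so good profiles exist.

Suppose that $s$ is good and that $s'$ is a profile on $G$ which differs from $s$ only
at $x$. Realize a completion for $s$ inside $\Gamma$, and let $M$ be the set of
neighbours of $x$ in $G$. Put $t(v)=d(x,v)$ for $v\in M$, and $t(y)=s'(x)$. This is a
profile on the subset $M\cup\{y\}$ of $\Gamma$. Indeed, it is realized on $M$ by $x$, and
for $v\in M$ we have $(s'(x),d(x,v),s(v))\in\T$ because $s'$ is a profile. Replacing $x$
by a new vertex in $\Gamma(t)$ shows that $s'$ is good.

By Proposition \ref{prop:dom}, every profile on $G$ can be changed, one vertex at a
time and through profiles, into the constant profile $c_n$. So all profiles are good.
\end{proof}

\begin{lemma}\label{lem:dist}
Let $w_1,\dots,w_k$ be words with $U=\bigcap_i[w_i]\ne\emptyset$. Then
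$[w]\circ U=\bigcap_i[ww_i]$ for every word $w$.
\end{lemma}

\begin{proof}
By induction on the length of $w$, we may assume that $w$ is a single colour $p$. One
inclusion is clear. For the other, let $q\in\bigcap_i[pw_i]$. We may assume that the
$w_i$ are distinct, so at most one has length $1$. Let $G$ consist of two vertices $u,v$
joined by internally disjoint paths labelled $w_1,\dots,w_k$. It is completable: give
$uv$ a colour from $U$, complete each of the resulting cycles, and amalgamate.

The condition $q\in[pw_i]$ says precisely that the $i$th path has a profile with value
$p$ at $u$ and value $q$ at $v$. These combine to a profile on $G$. In a completion
given by Lemma \ref{lem:cone}, we have $d(u,v)\in U$ and $(p,q,d(u,v))\in\T$. Hence
$q\in p\circ U$.
\end{proof}

\begin{lemma}\label{lem:helly}
If $[w_0],\dots,[w_k]$ intersect pairwise, then they have a common element.
\end{lemma}

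\begin{proof}
By induction on $k$, we may assume that $U=\bigcap_{i\geq1}[w_i]$ is non-empty. If $w_0$
is a single colour, there is nothing more to prove. Otherwise write $w_0=wp$. By
\eqref{eq:closed} and commutativity, $p\in[ww_i]$ for all $i\geq1$. By Lemma
\ref{lem:dist}, $p\in[w]\circ c$ for some $c\in U$. This means that
$c\in[w]\circ p=[w_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
By Lemma \ref{lem:N}, every cycle of length greater than $N$ is completable. This
gives the second assertion.

Suppose that all cycles of $G$ are completable. Then the label of every closed walk
in $G$ labels a closed walk in $\Gamma$. This is clear for cycles and for walks of
length $2$. Any other closed walk splits at a repeated vertex into two shorter ones,
and we use induction and the transitivity of $\Aut(\Gamma)$.

Let $uv$ be a non-edge of $G$. By \eqref{eq:closed}, the sets $[w]$, for $w$ the label
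of a path from $u$ to $v$, intersect pairwise. By Lemma \ref{lem:helly} there is a
colour in all of them. When $uv$ is given that colour, all cycles are still
completable. Continuing in this way, we reach a complete $L$-graph whose triangles
have types in $\T$. The converse is trivial.
\end{proof}

For completable $G$ and distinct vertices $u,v$, let $S_G(uv)$ be the set of colours
of $uv$ in the completions of $G$. Theorem \ref{thm:cycles} gives
\begin{equation}\label{eq:paths}
S_G(uv)=\bigcap\,\{[w]: w\text{ labels a path from }u\text{ to }v\text{ in }G\},
\end{equation}
where the empty intersection is $L$.

\subsection{Construction of the twist}

\begin{thm}\label{thm:twist}
Let $L=\{1,\dots,n\}$. There is a permutation $\sigma$ of $L$ such that every finite
$L$-graph with a completion in $\A^\sigma$ has a greatest completion in $\A^\sigma$.
\end{thm}

\begin{proof}
List the non-empty words of length less than $N$ as $w_1,\dots,w_m$, with longer words
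first. For distinct colours $a,b$, let $j$ be least such that $[w_j]$ contains exactly
one of them, and declare that one to be the larger. There is such a $j$, because the
list includes the words of length $1$. This defines a lexicographic linear order
$\prec$ on $L$. Let $\sigma$ be the order isomorphism from $(L,\prec)$ to $(L,<)$. We
must show that greatest completions exist in $\A$ with respect to $\prec$.

Let $G$ be completable. We enlarge it in stages $j=1,\dots,m$, writing $H$ for the
current graph. At stage $j$ we go through the pairs $\varepsilon$ of vertices of the
original graph $G$. If $S_H(\varepsilon)$ meets $[w_j]$, we join the ends of
$\varepsilon$ by a new path labelled $w_j$. If $w_j$ is a single colour, this means
giving $\varepsilon$ that colour, unless it already has it.

The resulting graph $H'$ is completable, by amalgamation over $\varepsilon$, and
$S_{H'}(\varepsilon)=S_H(\varepsilon)\cap[w_j]$ by \eqref{eq:paths}. Consequently, from
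the end of stage $j$ onwards, each $S_H(\varepsilon)$ is either contained in $[w_j]$ or
disjoint from it.

We check that $S_{H'}(\varepsilon')=S_H(\varepsilon')$ for every other original pair
$\varepsilon'$. A path between the ends of $\varepsilon'$ which is in $H'$ but not in $H$
contains the whole of the new path and at least one further edge. Its label $w$ is
therefore longer than $w_j$. Either $[w]=L$, or $w$ was treated at an earlier stage.
In both cases $S_H(\varepsilon')$ is contained in $[w]$ or disjoint from it. It is not
disjoint from it, since $H'$ is completable. So the new paths do not change the
intersection \eqref{eq:paths}.

Thus the set attached to $\varepsilon$ changes only when $\varepsilon$ itself is treated.
It starts as $S_G(\varepsilon)$, and is intersected with $[w_1],\dots,[w_m]$ in turn
whenever the result is non-empty. At the end it consists of the $\prec$-largest
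element of $S_G(\varepsilon)$ alone. Any completion of the final graph therefore
restricts to a greatest completion of $G$.
\end{proof}

\section{Twisted classes and their limits}\label{sec:cons}

A class has \emph{EPPA} if each member $A$ lies in a member $B$ such that every
isomorphism between substructures of $A$ extends to an automorphism of $B$. It has
\emph{coherent EPPA} if the extensions can be chosen to respect composition whenever
the range of one map is the domain of the next. It is a \emph{Ramsey class} if for
all members $A,B$ there is a member $C$ such that, whenever the copies of $A$ in $C$ are
split into two parts, some copy of $B$ has all its copies of $A$ in one part.

\begin{defn}[\cite{TZ,EHKLZ}]
A \emph{stationary independence relation} on $\Gamma$ is an automorphism-invariant
relation $A\ind_CB$ on finite subsets, symmetric in $A$ and $B$, with the following
properties. We write unions by juxtaposition.
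\begin{itemize}
\item (Monotonicity) $A\ind_CBD$ implies $A\ind_CB$ and $A\ind_{BC}D$.
\item (Transitivity) $A\ind_CB$ and $A\ind_{BC}D$ imply $A\ind_CBD$.
\item (Existence and stationarity) Every type over $C$ has a realization $\bar a$ with
$\bar a\ind_CB$, and all such realizations have the same type over $BC$.
\end{itemize}
It is \emph{metric-like} if, in addition, $a\ind_Ca$ fails whenever $a\notin C$; for
each $a$ there is $b\ne a$ for which $a\ind_\emptyset b$ fails; and $A\ind_CB$ implies
$A\ind_{C'}B$ whenever $C\subseteq C'$.
\end{defn}

\begin{thm}\label{thm:cons}
The class $\A$ has coherent EPPA, and the class of all linearly ordered members
of $\A$ is a Ramsey class. The structure $\Gamma$ has a metric-like stationary
independence relation, and $\Aut(\Gamma)$ is simple.
\end{thm}

None of these assertions is affected by a twist. So, by Theorem \ref{thm:twist}, we
assume that $L$ is ordered and that greatest completions exist in $\A$.

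\subsection{Extension, Ramsey and independence properties}

\begin{lemma}\label{lem:eppa}
The class $\A$ has coherent EPPA, and the class of its linearly ordered members is a
Ramsey class.
\end{lemma}

\begin{proof}
View each colour as a binary relation. Let $\mathcal F$ consist of all orientations of
the following: coloured loops, pairs of vertices carrying two different colours, and
cycles which are not completable. This family is finite by Theorem \ref{thm:cycles},
and no member maps homomorphically to $\Gamma$, by Observation \ref{obs:hom}. Given
$A\in\A$, let $B$ be the finite structure supplied by Fact \ref{fact:HL} with
$M=\Gamma$. Forgetting directions turns $B$ into an $L$-graph containing $A$, all of
whose cycles are completable. It has a greatest completion, which is unique and
hence invariant under $\Aut(B)$. This proves coherent EPPA.

The linearly ordered members of $\A$ form a hereditary class with strong
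amalgamation. If $G$ is as in Fact \ref{fact:HN}, with $N$ from Lemma \ref{lem:N}, then
its cycles of length at most $N$ are completable by Observation \ref{obs:hom}. So $G$
is completable by Theorem \ref{thm:cycles}, and its acyclic orientation extends to a
linear order. Hence Fact \ref{fact:HN} applies.
\end{proof}

Define $A\ind_CB$ to mean that $A\cap B\subseteq C$ and
\begin{equation}\label{eq:ind}
d(a,b)=\max\bigcap_{z\in C}d(a,z)\circ d(z,b)
\qquad\text{for all }a\in A\setminus C,\ b\in B\setminus C .
\end{equation}

\begin{lemma}\label{lem:sir}
This is a metric-like stationary independence relation.
\end{lemma}

\begin{proof}
Invariance, symmetry and stationarity are immediate. Let $G$ be the union of two
members $AC$ and $BC$ of $\A$ over $C$, with no further edges. Each colour in the
intersection in \eqref{eq:ind} makes $C\cup\{a,b\}$ a member of $\A$, and two
amalgamations extend this to a completion of $G$. So that intersection is $S_G(ab)$.
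Therefore \eqref{eq:ind} describes the greatest completion of $G$, which proves
existence.

Enlarging $C$ shrinks the intersection, but does not remove the actual colour
$d(a,b)$ from it. So $A\ind_CB$ implies $A\ind_{C'}B$ for $C\subseteq C'$, and
monotonicity follows. For transitivity, take $A'\ind_CBD$ with the type of $A$ over
$C$. By monotonicity and two applications of stationarity, $A'$ has the type of $A$
over $BCD$, and so $A\ind_CBD$. The remaining two conditions hold by definition and
because $n\ge2$.
\end{proof}

\subsection{Simplicity}

Fix a non-identity automorphism $g$ of $\Gamma$.

\begin{lemma}\label{lem:support}
For each profile $s$ on a finite set $A\subseteq\Gamma$, the automorphism $g$ moves
infinitely many points of $\Gamma(s)$.
\end{lemma}

\begin{proof}
Let $y,y'\notin A$ be distinct, with $|S(s,y)|\ge2$. By Lemma \ref{lem:moves}(a), the
profile $s$ has two neighbouring extensions to $y$. By Lemma \ref{lem:moves}(b), they
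admit a common value at $y'$. So some extension of $s$ has different values at $y$ and
$y'$, and infinitely many $x\in\Gamma(s)$ satisfy $d(x,y)\ne d(x,y')$. If $y'=g(y)$, then
$g$ moves every such $x$.

Now suppose that $g$ fixes all but finitely many points of $\Gamma(s)$. By the first
paragraph, it fixes all but finitely many $y$ with $|S(s,y)|\geq2$.

Let $p\in L$. The replacements in Proposition \ref{prop:dom} turn any allowed type
$(c_{n-1},p,q)$ into one with $q\in\{c_{n-1},c_n\}$. Replacing $c_{n-1}$ by $c_n$, we find
that
\[
\{c_{n-1},c_n\}\subseteq p\circ c_n\qquad\text{for all }p\in L .
\]
In particular, the constant map $t$ on $A$ with value $c_n$ is a profile, and
$|S(s,y)|\ge2$ for all $y\in\Gamma(t)$. So $g$ fixes all but finitely many points of
$\Gamma(t)$. But $|S(t,y)|\ge2$ for every $y\notin A$, so the same argument shows that $g$
has finite support. This contradicts the first paragraph, applied to the empty
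profile and a point $y$ moved by $g$.
\end{proof}

\begin{lemma}\label{lem:max}
There is a product $\gamma$ of $N$ conjugates of $g$ such that every type over a finite
set $X$ has a realization $\bar a$ with $\bar a\ind_X\gamma(\bar a)$.
\end{lemma}

\begin{proof}
We build automorphisms $h_1,\dots,h_N$ as unions of finite partial isomorphisms, and
put $g_i=h_i^{-1}gh_i$ and $\gamma=g_N\cdots g_1$. Steps which make the $h_i$ total and
surjective alternate with the following step, performed once for each type over each
finite set $X$.

Extend the $h_i$ so that $\gamma$ is defined on $X$. Extend them further so that they
have a common finite domain $B\supseteq X\cup\gamma(X)$. Choose a realization $\bar a$ of
the given type with $\bar a\ind_XB$, and let $\bar x_0$ list its entries outside $X$.

Suppose that $\bar x_{i-1}$ has been chosen, disjoint from $B$. Applying Lemma
\ref{lem:support} to one coordinate at a time, extend $h_i$ by $\bar x_{i-1}\mapsto\bar u$
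so that $\bar u$, $g(\bar u)$ and $h_i(B)$ are pairwise disjoint. Then extend it by
$\bar x_i\mapsto g(\bar u)$, where $\bar x_i$ is chosen of the required type over
$B\bar x_{i-1}$ and independent from $\bar x_0,\dots,\bar x_{i-1}$ over $B\bar x_{i-1}$. The
tuples $\bar x_i$ are pairwise disjoint and avoid $B$. We have $g_i(\bar x_{i-1})=\bar x_i$,
and so $\gamma(\bar x_0)=\bar x_N$.

Let $G_i$ be obtained from $B\bar x_0\cdots\bar x_i$ by deleting the edges between
$\bar x_j$ and $\bar x_k$ for $|j-k|\geq2$. By amalgamation over $B\bar x_{i-1}$, every
completion of $G_{i-1}$ extends to a completion of $G_i$. So the greatest completion of
$G_i$ restricts to that of $G_{i-1}$. In it, $\bar x_i$ is independent from the earlier
tuples over $B\bar x_{i-1}$, by the description of $\ind$ in the proof of Lemma
\ref{lem:sir}. By induction, $B\bar x_0\cdots\bar x_N$ is the greatest completion of
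$G_N$.

Take $u\in\bar x_0$ and $v\in\bar x_N$, and let $w$ label a path from $u$ to $v$ in $G_N$. If
the path avoids $B$, then it has length at least $N$, and $[w]=L$. If it passes through
$z\in B$, then $[w]\supseteq d(u,z)\circ d(z,v)$. By \eqref{eq:paths},
\[
S_{G_N}(uv)=\bigcap_{z\in B}d(u,z)\circ d(z,v).
\]
Hence $\bar x_0\ind_B\bar x_N$. Transitivity gives $\bar x_0\ind_XB\bar x_N$, and therefore
$\bar a\ind_X\gamma(\bar a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Lemmas \ref{lem:eppa} and \ref{lem:sir} give the first three assertions. By Lemma
\ref{lem:max} and Fact \ref{fact:TZ}, the normal closure of any $g\ne1$ is
$\Aut(\Gamma)$.
\end{proof}

\section{Shortest paths}\label{sec:semi}

In the semigroup-valued classes of \cite{Kon}, the colours carry a partial order
$\preceq$ and an operation $\oplus$, and the class may omit further configurations
besides the non-metric triangles. We use only the following two features of that
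setting.

\begin{defn}
A triangle class has \emph{shortest path amalgamation} for $(\preceq,\oplus)$ if:
\begin{enumerate}
\item[(i)] $c\preceq a\oplus b$ whenever $(a,b,c)\in\T$; and
\item[(ii)] for any one-point extensions $C\cup\{x\}$ and $C\cup\{y\}$ of a non-empty
structure $C$, all in the class, the infimum of the colours $d(x,z)\oplus d(z,y)$, for
$z\in C$, exists, and taking it as $d(x,y)$ gives a member of the class.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:semi}
There is a primitive triangle class which does not have shortest path
amalgamation for any partial order and binary operation on its colours.
\end{thm}

\begin{proof}
Let $V=\F_2^7/\langle(1,\dots,1)\rangle$, and let $v_1,\dots,v_7$ be the images of the
standard basis vectors. A \emph{face} is a coset of a subspace spanned by at most two
of the $v_i$. Faces with two and four elements are \emph{edges} and \emph{squares}.

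Pairwise intersecting faces have a common point. To see this, lift one of them to a
subcube of $\F_2^7$, and lift each of the others so as to meet it. Any two lifted points
are at Hamming distance at most $6$, so they are equal if their images in $V$ are
equal. The lifts therefore intersect pairwise, and pairwise intersecting subcubes
have a common point.

Let $\Lambda$ be the set of faces with at most two elements. The set of colours is the
disjoint union $L=V\sqcup\Lambda$. A triangle with at most one side in $\Lambda$ is always
allowed. A triangle with two sides $p,q\in\Lambda$ is allowed exactly when its third
side is an element of $V$ lying in the face $p+q$.

It suffices to check strong amalgamation for two one-point extensions $C\cup\{x\}$ and
$C\cup\{y\}$. Consider those $z\in C$ for which both $p_z=d(x,z)$ and $q_z=d(y,z)$ lie in
$\Lambda$. For two such vertices $z,z'$, the colour $d(z,z')$ lies in both $p_z+p_{z'}$ and
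$q_z+q_{z'}$. As $V$ has exponent $2$, it follows that $p_z+q_z$ meets $p_{z'}+q_{z'}$. So
some element of $V$ lies in all the faces $p_z+q_z$, and we take it as $d(x,y)$. The
class is primitive, because $0\in c\circ c$ for every colour $c$, and $0\circ0=L$.

Suppose that (i) and (ii) hold. Each face $F$ is of the form $p+q$ with $p,q\in\Lambda$,
and then $F=p\circ q$. By (i), and by (ii) with $|C|=1$, the face $F$ has a greatest
element $m(F)=p\oplus q$. If faces $F$ and $F'$ meet, then amalgamating two triangles
along a side with colour in $F\cap F'$ gives an instance of (ii) with $|C|=2$. Thus
\begin{equation}\label{eq:inf}
\inf\{m(F),m(F')\}\in F\cap F'.
\end{equation}

In particular, the two elements of an edge are comparable. Consider a square with
greatest element $u$, let $u'$ be the opposite corner, and let $v$ be either of the
other corners. If $v\prec u'$, then \eqref{eq:inf} for the edges $\{u,v\}$ and $\{v,u'\}$
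gives $\inf\{u,u'\}=v$, whereas $\inf\{u,u'\}=u'$. So $u\succ v\succ u'$. Hence the parallel
edges of any square are ordered in the same direction.

The truth value of the statement $v\succ v+v_1$ is therefore unchanged when any of
$v_2,\dots,v_7$ is added to $v$. It is reversed when $v_1$ is added. Since
$v_1=v_2+\dots+v_7$, this is a contradiction.
\end{proof}

\section{Appendix: Quoted results}\label{sec:app}

\subsection{Topology}

Topological properties of a poset refer to its order complex.

\begin{fact}[{\cite[\S1]{Qui}}]\label{fact:quillen}
Let $\pi\colon E\to E'$ be an order-preserving map of posets. If
$\pi^{-1}(\{\tau':\tau'\ge\tau\})$ is contractible for every $\tau\in E'$, then $\pi$ is a
homotopy equivalence. Also, two order-preserving maps $f,f'$ with $f\le f'$ pointwise
are homotopic.
\end{fact}

\begin{fact}[{cf.\ \cite{Vol}}]\label{fact:BU}
Let $P=\F_2^k$ act freely and simplicially on a contractible complex $E$. Then every
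continuous equivariant map $E\to(\mathbb R^m)^P$ meets the diagonal.
\end{fact}

This is a standard form of the Borsuk--Ulam theorem. The quotient $W$ of
$(\mathbb R^m)^P$ by the diagonal is a sum of non-trivial real characters of $P$. So the
top Stiefel--Whitney class of the associated bundle over $E/P=BP$ is a product of
non-zero linear forms in the polynomial ring $H^*(BP;\F_2)$. It is non-zero, and hence
every section of the bundle has a zero.

\subsection{Homogeneous structures}

\begin{fact}[\cite{HL}; coherence by \cite{SS}]\label{fact:HL}
Let $\mathcal F$ be a finite family of finite structures in a finite relational
language. Let $M$ be a structure to which no member of $\mathcal F$ maps
homomorphically, and let $A$ be a finite substructure whose partial automorphisms all
extend to automorphisms of $M$. Then there is a finite structure $B\supseteq A$, to which
no member of $\mathcal F$ maps homomorphically, such that the partial automorphisms of
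$A$ extend coherently to automorphisms of $B$.
\end{fact}

The next fact is the theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il on locally finite
subclasses, applied inside the Ramsey class of all finite linearly ordered complete
$L$-graphs.

\begin{fact}[\cite{HN}]\label{fact:HN}
Let $\mathcal K$ be a hereditary class of finite linearly ordered complete $L$-graphs
with strong amalgamation, and let $N$ be an integer. Suppose that the following holds
for every finite $L$-graph $G$ with an acyclic orientation of its edges: if every
subgraph on at most $N$ vertices has a homomorphism to a member of $\mathcal K$, then $G$
extends to a member of $\mathcal K$. Here the order is required to respect the
orientation. Then $\mathcal K$ is a Ramsey class.
\end{fact}

\begin{fact}[{\cite[Corollary 5.4]{TZ}}]\label{fact:TZ}
Let $M$ be a countable structure with a stationary independence relation, and let
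$\gamma\in\Aut(M)$. Suppose that every type over a finite set $X$ has a realization
$\bar a$ with $\bar a\ind_X\gamma(\bar a)$. Then the normal closure of $\gamma$ is $\Aut(M)$.
\end{fact}

\end{document}
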